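# A one-induction proof of the Liu–Strain theorem for $h_t=\Delta e^{-\Delta h}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Strain proved global existence, uniqueness and a Lyapunov inequality for $h_t=\Delta e^{-\Delta h}$ on $\mathbb R^d$, when $\Delta h_0$ has Wiener norm below $0.1048\ldots$. We give a short proof with the same constants. We expand the solution in powers of the initial datum and show by induction that the sums of the absolute values of the terms already satisfy the Lyapunov inequality. This gives convergence and the inequality at once. The same series yields their decay and analyticity theorems. For real data it raises the threshold to $0.208$, which is optimal to within $1.5\%$.

## 1. The theorem and what is new

We study the epitaxial growth model
$$h_t=\Delta e^{-\Delta h}\quad\text{on }(0,\infty)\times\mathbb R^d,\qquad h(0)=h_0. \tag{1}$$
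Write
$$\hat h(\xi)=(2\pi)^{-d}\int h(x)e^{-ix\cdot\xi}\,dx,\qquad \|h\|_s=\int|\xi|^s|\hat h(\xi)|\,d\xi .$$
Then products become convolutions, and $\|\Delta h\|_{L^\infty}\le\|h\|_2$. Lebesgue norms are always written $\|\cdot\|_{L^p}$. A *solution* is a function $h\in C([0,\infty);L^2)$, with $\|h(t)\|_2$ locally bounded, that satisfies (1) in distributions. Put
$$f(y)=\sum_{j\ge2}\frac{j^4}{j!}\,y^{j-1}=(y^3+6y^2+7y+1)e^y-1,$$
and let $y_*=0.1048\ldots$ be the positive root of $f(y)=1$.

**Theorem 1** (Liu–Strain [9, Theorem 1]). *Let $h_0\in L^2(\mathbb R^d)$ with $a:=\|h_0\|_2<y_*$, and put $\sigma=1-f(a)>0$. Then (1) has a global solution satisfying*
$$\|h(t)\|_2+\sigma\int_0^t\|h(\tau)\|_6\,d\tau\le\|h_0\|_2\qquad(t\ge0). \tag{2}$$
*It is the only solution with $\sup_t\|h(t)\|_2<\log2$. It is also the only solution for which $t\mapsto\|h(t)\|_2$ is continuous.*

The uniqueness proof in [9] compares solutions that satisfy (2), so its class is contained in ours. The theorem also holds with the unitary Fourier transform of [9]. That convention multiplies every $\|\cdot\|_s$ by $(2\pi)^{d/2}$, which only strengthens the hypothesis and decreases $\sigma$.

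### Previous proofs

- Liu and Strain [9] derive a priori differential inequalities and close them by a continuity argument. They then mollify the equation, solve it locally and pass to the limit, a construction they sketch. Uniqueness uses a fourth-order difference estimate and Gronwall's lemma.
- Granero-Belinchón and Magliocca [6] independently obtained weak solutions on the torus under the same size condition, by Galerkin approximation and compactness.
- Ambrose [1] gave the shortest existence proof I know. It is a contraction in a space of Duchon–Robert type [3], on the torus, for $a<1/4$. Without its analytic weight it also works globally on $\mathbb R^d$. It does not give (2): it yields neither $\|h(t)\|_2\le a$ nor $\int\|h\|_6\,dt<\infty$.
- Fanelli, Granero-Belinchón, Magliocca and Pageard [4] treat a general class of equations on the torus by a fixed point argument in the two norms of (2). Their threshold and constants are not explicit.

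For large data on bounded domains there are weak solutions in which $\Delta h$ may be a measure; see [5].

### What is new

The usual fixed point argument works in a ball of radius $R>a$. It therefore sees the constant $f(R)$ instead of $f(a)$, and a further argument is needed to recover (2).

We construct an *increasing* sequence of majorants, each of which satisfies (2) with the exact constant. Because the sequence increases, the nonlinear term of one step is absorbed by the dissipation of the next. This is the single line (10) below. The proof needs no regularization, local theory, continuation, compactness, fixed point theorem or Gronwall lemma.

Section 2 is the whole proof. Sections 3 and 4 are not needed for it. Section 3 derives the other two theorems of [9] from the same series, under weaker hypotheses. Section 4 gives improvements for real data.

Expansion in powers of the datum is classical; see Wild [11], and Christ [2] for Fourier–Lebesgue spaces. Positive Fourier majorants are familiar from the Navier–Stokes equations [7, 8]. The convolution bound (4) below is the one used in [9], and (5) has an analogue in [1]. Both are proved here.

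## 2. Proof of Theorem 1

Let $Q_T=(0,T)\times\mathbb R^d$ and $Q=Q_\infty$. For functions $v(\xi)$ and $F(t,\xi)$, put
$$[v]_r=\int|\xi|^r|v|\,d\xi,\qquad N(v)=\sum_{j\ge2}\frac{v^{*j}}{j!},\qquad SF(t)=\int_0^t|\xi|^4e^{-(t-\tau)|\xi|^4}F(\tau)\,d\tau .$$
In the unknown $u=|\xi|^2\hat h$, equation (1) reads $u_t+|\xi|^4u=-|\xi|^4N(u)$. Solving this ODE for almost every $\xi$ shows that (1) is equivalent to
$$u=u_1-SN(u),\qquad u_1:=e^{-t|\xi|^4}|\xi|^2\hat h_0. \tag{3}$$

**Bounds on $N$.** If $[v]_0,[w]_0\le y$ and $p\in\{1,2\}$, then
$$[N(v)]_4\le f(y)\,[v]_4, \tag{4}$$
$$\|N(v)-N(w)\|_{L^p}\le(e^y-1)\|v-w\|_{L^p}. \tag{5}$$
Indeed, $|\xi_1+\dots+\xi_j|^4\le j^3\sum_i|\xi_i|^4$ gives $[v^{*j}]_4\le j^4y^{j-1}[v]_4$. Telescoping and Young's inequality give $\|v^{*j}-w^{*j}\|_{L^p}\le jy^{j-1}\|v-w\|_{L^p}$. Divide by $j!$ and sum.

**Bounds on $S$.** For $T\le\infty$ and $p\in\{1,2\}$,
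$$[SF(t)]_0+\int_0^t[SF]_4\le\int_0^t[F]_4, \tag{6}$$
$$\|SF\|_{L^p(Q_T)}\le\|F\|_{L^p(Q_T)}. \tag{7}$$
For (6), note that $|SF|\le z:=S|F|$, and integrate $z_t+|\xi|^4z=|\xi|^4|F|$ over $Q_t$. Inequality (7) is Young's inequality in time, since $\int_0^\infty|\xi|^4e^{-t|\xi|^4}dt=1$.

Direct integration also gives
$$[u_1(t)]_0+\int_0^t[u_1]_4=a,\qquad \|u_1\|_{L^2(Q)}\le b:=\|\hat h_0\|_{L^2}.$$

### Step 1. The induction

Sort the terms of (3) by their degree in $h_0$. That is, for $n\ge2$ define
$$u_n=-SF_n,\qquad F_n=\sum_{j=2}^n\frac1{j!}\sum_{n_1+\dots+n_j=n}u_{n_1}*\dots*u_{n_j}, \tag{8}$$
where all $n_i\ge1$. Let $V_0=0$ and $V_n=|u_1|+\dots+|u_n|$. Expanding $N(V_n)$ shows that
$$|F_2|+\dots+|F_{n+1}|\le N(V_n).$$
We claim that, for all $n\ge0$ and $t\ge0$,
$$[V_n(t)]_0+\sigma\int_0^t[V_n]_4\le a,\qquad \|V_n\|_{L^2(Q)}\le b/\sigma. \tag{9}$$

This is trivial for $n=0$. Assume it for $n$. In particular $[V_n(t)]_0\le a$, so (4) and (5) apply with $y=a$. Add the identity for $u_1$ to the inequalities (6) for $u_2,\dots,u_{n+1}$:
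$$[V_{n+1}(t)]_0+\int_0^t[V_{n+1}]_4\ \le\ a+\int_0^t[N(V_n)]_4\ \le\ a+(1-\sigma)\int_0^t[V_n]_4. \tag{10}$$
The last term is finite by hypothesis. Subtracting it and using $V_n\le V_{n+1}$ gives the first half of (9) for $n+1$.

For the second half, $V_{n+1}\le|u_1|+SN(V_n)$ and $e^a-1\le f(a)=1-\sigma$. So (5) and (7) give
$$\|V_{n+1}\|_{L^2(Q)}\le b+(1-\sigma)b/\sigma=b/\sigma.$$

### Step 2. Summation

By monotone convergence, $V=\sum_n|u_n|$ satisfies (9). Hence $u=\sum_nu_n$ converges absolutely, for each $t$, in the convolution algebra $L^1$. Multiplying out gives $N(u)=\sum_nF_n$. Since $\sum_n|F_n|\le N(V)\in L^1(Q_T)$ for finite $T$, we may apply $S$ term by term. Thus (3) holds for almost every $\xi$ and all $t$.

Define $\hat h=u/|\xi|^2$. Then (2) follows from $|u|\le V$. By (3), $\hat h(t,\xi)$ is continuous in $t$ and equals $\hat h_0(\xi)$ at $t=0$. Cauchy–Schwarz in time gives
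$$|\hat h(t,\xi)|\le|\hat h_0(\xi)|+\|N(u)(\cdot,\xi)\|_{L^2(0,\infty)}.$$
The right side lies in $L^2(d\xi)$ by (5) and (9). Dominated convergence gives $h\in C([0,\infty);L^2)$, so $h$ is a solution. Also $u_t=-|\xi|^4(u+N(u))\in L^1(Q)$ by (2) and (4), so $\|h(t)\|_2$ is continuous.

### Step 3. Uniqueness

Let $k$ be a solution with $\|k(t)\|_2\le y$ on a bounded interval $[0,T]$, where $a\le y<\log2$. Put $\tilde u=|\xi|^2\hat k$. By (3), (5) and (7),
$$\|u-\tilde u\|_{L^1(Q_T)}\le(e^y-1)\|u-\tilde u\|_{L^1(Q_T)}.$$
This norm is finite and $e^y-1<1$, so $k=h$ on $[0,T]$.

If instead $\|k(t)\|_2$ is only assumed continuous, it never reaches $1/2$. At the first such time we would have $k=h$, whereas $\|h(t)\|_2\le a<1/2$. So again $k=h$. ∎

## 3. Decay and analyticity from the same series

**Theorem 2.** *Let $h_0\in L^2$ with $a=\|h_0\|_2\le2/9$. Then the series (8) defines a solution $h$. Put*
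$$H(\xi)=\sup_{t\ge0}\,e^{t^{1/4}|\xi|/10}\,|\hat h(t,\xi)|.$$
*For $1\le p<\infty$ and $s\ge2-4/p$,*
$$\big\||\xi|^sH\big\|_{L^p}\le C_{s,p}\big\||\xi|^s\hat h_0\big\|_{L^p}. \tag{11}$$
*Suppose that $s\ge-2$, $s>-d$, $\|h_0\|_s<\infty$ and*
$$\sup_{m\in\mathbb Z}\int_{2^{m-1}\le|\xi|<2^m}|\xi|^{-d}|\hat h_0|\,d\xi<\infty .$$
*Then, with $\nu(t)=t^{1/4}/20$,*
$$\int|\xi|^se^{\nu(t)|\xi|}|\hat h(t,\xi)|\,d\xi\le C(1+t)^{-(s+d)/4}, \tag{12}$$
*and $t\mapsto|\xi|^se^{\nu(t)|\xi|}\hat h(t)$ is continuous in $L^1$.*

This contains Theorems 3 and 4 of [9], without their hypothesis $h_0\in\dot H^2$. The weight is handled as in Lemarié-Rieusset [8], and the norm $\alpha_n$ below is of the type used in [1, 3].

*Proof.* Put
$$q=\tfrac98,\qquad E=e^{t^{1/4}|\xi|/10},\qquad K=e^{(1-9t|\xi|^4)/10},\qquad w_n=q^nE|u_n|.$$
Form $G_n$ from the $w_m$ as $F_n$ is formed from the $u_m$ in (8). The triangle inequality gives $q^nE|F_n|\le G_n$. Since
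$$(t^{1/4}-\tau^{1/4})|\xi|\le(t-\tau)^{1/4}|\xi|\le1+(t-\tau)|\xi|^4,$$
we obtain
$$w_1\le qK|\xi|^2|\hat h_0|,\qquad w_n(t)\le\int_0^t|\xi|^4K(t-\tau)G_n(\tau)\,d\tau\quad(n\ge2). \tag{13}$$
Both $K$ and $\int_0^\infty|\xi|^4K\,dt=\frac{10}9e^{1/10}$ are less than $5/4$.

*The critical norm.* Let $\alpha_n=\int\sup_tw_n\,d\xi$ and $A_n=\alpha_1+\dots+\alpha_n$, with $A_0=0$. By (13) and $qa\le1/4$,
$$A_{n+1}\le\tfrac54\left(\tfrac14+e^{A_n}-1-A_n\right).$$
Since $e^{1/2}<1.65$, induction gives $A_n\le1/2$.

*The other norms.* Assume that the right side of (11) is finite. Put $r=s-2+4/p\ge0$ and
$$\beta_n=\big\|(|\xi|/n)^rw_n\big\|_{L^p(Q)},\qquad \gamma_n=\big\|(|\xi|/n)^rG_n\big\|_{L^p(Q)}.$$
By (13), $\beta_1\le C\||\xi|^s\hat h_0\|_{L^p}$, and $\beta_n\le\frac54\gamma_n$ for $n\ge2$.

If $\xi=\sum\xi_i$ and $n=\sum n_i$, then $|\xi|/n\le\max_i|\xi_i|/n_i$. Hence $(|\xi|/n)^r\le\sum_i(|\xi_i|/n_i)^r$, and Young's inequality gives
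$$\gamma_n\le\sum_{j=2}^n\frac{1}{(j-1)!}\sum_{n_1+\dots+n_j=n}\beta_{n_1}\alpha_{n_2}\cdots\alpha_{n_j}.$$
It follows that $\gamma_2+\dots+\gamma_{n+1}\le(e^{1/2}-1)(\beta_1+\dots+\beta_n)$. Since $\frac54(e^{1/2}-1)<1$, induction gives
$$\sum_{n\ge1}\beta_n+\sum_{n\ge2}\gamma_n\le C\beta_1. \tag{14}$$

Let $w=\sum w_n$, so that $V\le w$ and $[w(t)]_0\le1/2$. The case $p=2$, $s=r=0$ of (14) gives $\|w\|_{L^2(Q)}\le Cb$. These two bounds are all that Step 2 needs to show that the series defines a solution.

*Conclusion.* Hölder's inequality in time, applied to (13), gives for every $p\in[1,\infty)$
$$H(\xi)\le\tfrac54|\hat h_0(\xi)|+C|\xi|^{4/p-2}\sum_{n\ge2}q^{-n}\|G_n(\cdot,\xi)\|_{L^p(0,\infty)}. \tag{15}$$
Multiply by $|\xi|^s$ and take the $L^p$ norm. The sum contributes at most $C\sum q^{-n}n^r\gamma_n$, so (14) proves (11).

Young's inequality also gives the pointwise bound $\sum_nG_n=N(w)\le\|w(t)\|_{L^2}^2$. So (15) with $p=1$ yields
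$$H(\xi)\le C\left(|\hat h_0(\xi)|+b^2|\xi|^2\right).$$
The left side of (12) is at most $\int|\xi|^se^{-\nu|\xi|}H\,d\xi$. For $t\le1$ this is bounded, by (11). For $t\ge1$ it is at most
$$C\sum_{m\in\mathbb Z}2^{m(s+d)}e^{-\nu2^{m-1}}+C\nu^{-s-d-2}\le C\nu^{-s-d}.$$
This proves (12). Continuity follows by dominated convergence, with majorant $|\xi|^sH$. ∎

## 4. Improvements for real data

So far $h_0$ could be complex. If $h_0$ is real, then $u_n(t,-\xi)=\overline{u_n(t,\xi)}$ by induction. So $h$ is real and every $V_n(t,\cdot)$ is even.

**Theorem 3.**

1. *For real $h_0$, Theorem 1 holds with $f$ replaced by the smaller function $g(y)=(1+3y)e^y-1$. The threshold becomes the root $0.2080\ldots$ of $g(y)=1$.*
2. *There is a real Schwartz function $h_0$ with $\|h_0\|_2=0.211$ whose solution satisfies $\|h(t)\|_2>\|h_0\|_2$ for small $t>0$.*
3. *Two real distributional solutions $h,k\in C([0,T];L^2)$ of (1) with $\Delta h,\Delta k\in L^\infty(Q_T)$ coincide. No size condition is needed.*

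*Proof of 1.* Let $v\ge0$ be even, with $[v]_0\le y$ and $[v]_4<\infty$. Integrate
$$|\xi_1+\dots+\xi_j|^4=\sum_{i,k,l,m}(\xi_i\cdot\xi_k)(\xi_l\cdot\xi_m)$$
against $v(\xi_1)\cdots v(\xi_j)$. By Hölder's inequality, each term contributes at most $y^{j-1}[v]_4$. A term in which some index occurs exactly once contributes zero, because $v$ is even. Only $j+3j(j-1)$ terms remain, so
$$[N(v)]_4\le\sum_{j\ge2}\frac{3j^2-2j}{j!}\,y^{j-1}[v]_4=g(y)[v]_4.$$
Use this in (10). Since $e^a-1\le g(a)$, the rest of Section 2 is unchanged.

*Proof of 2.* Let $a=0.211$, and let $B$ be the union of the balls of small radius $\delta$ about $\pm e_1$. Choose $v=|\xi|^2\hat h_0$ smooth, even, nonnegative and supported in $B$, with integral $a$.

Theorem 2 gives a solution with $(1+|\xi|^4)\sup_t|u|\in L^1$. By (4), (5) and dominated convergence, $u_t=-|\xi|^4(u+N(u))$ is continuous with values in $L^1$. Put
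$$J(t)=\operatorname{Re}\Big(\int_Bu-\int_{B^c}u\Big)\le\|h(t)\|_2 .$$
Then $J(0)=a$ and
$$J'(0)=\sum_{j\ge1}\frac1{j!}\Big([v^{*j}]_4-2\int_B|\xi|^4v^{*j}\Big).$$
A sum of $j$ independent random signs has fourth moment $3j^2-2j$, so $[v^{*j}]_4\to(3j^2-2j)a^j$ as $\delta\to0$. Also $\int_Bv^{*j}\le a^j$, and this integral vanishes for even $j$ once $(j+1)\delta<1$. Therefore
$$\liminf_{\delta\to0}\frac{J'(0)}a\ge(1+3a)e^a-\frac{2\sinh a}{a}>2.016-2.015>0.$$

*Proof of 3.* The difference $w=h-k$ solves $w_t=-\Delta(c\,\Delta w)$, where $c=\int_0^1e^{-\Delta k-\theta\Delta w}d\theta$ lies between two positive constants. Put $\psi=e^{-\sqrt{1+|x|^2}}$ and $z=\psi w$.

The operator $\nabla(1-\Delta)^{-1}$ has an integrable kernel, so $\nabla w\in L^\infty(0,T;L^2+L^\infty)$. Hence $\Delta z\in L^2(Q_T)$ and $z\in L^2(0,T;H^2)$. Write $\psi^{\pm1}\Delta\psi^{\mp1}=\Delta+B_\pm$, where $B_\pm$ are first-order operators with bounded coefficients. For test functions $\varphi$,
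$$\langle z_t,\varphi\rangle=-\int c\,(\Delta z+B_+z)(\Delta\varphi+B_-\varphi),$$
so $z_t\in L^2(0,T;H^{-2})$. For such $z$, the function $\|z\|_{L^2}^2$ is absolutely continuous with derivative $2\langle z_t,z\rangle$ [10, Ch. III, Lemma 1.2]. Thus, for some $c_0>0$,
$$\frac d{dt}\|z\|_{L^2}^2\le-c_0\|\Delta z\|_{L^2}^2+C\|z\|_{H^1}^2\le C'\|z\|_{L^2}^2,$$
where we used $\|\nabla z\|_{L^2}^2\le\|z\|_{L^2}\|\Delta z\|_{L^2}$. Since $z(0)=0$, we get $z=0$. ∎
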